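\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,thmtools,thm-restate,hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{example}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOC}{\mathsf{FOC}}
\newcommand{\cgFOC}{\mathsf{cgFOC}}
\newcommand{\Pred}{\mathsf{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tx}{\bar x}
\newcommand{\ty}{\bar y}
\newcommand{\tz}{\bar z}
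\newcommand{\tv}{\bar v}
\newcommand{\tw}{\bar w}
\newcommand{\tc}{\bar c}
\DeclareMathOperator{\rk}{rk}

\title{Graph Dimension of First-Order Logic with Counting\\ on Monadically Dependent Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the graph dimension and the pseudo-dimension of first-order counting terms on every monadically dependent class of relational structures. The terms may use modulo counting freely, and they may use arbitrary numerical predicates under clique guards, provided that the guarding relations are weakly sparse. For effectively monadically dependent classes, the bounds are computable. This extends the main theorem of van Bergerem, Lange, and Schweikardt [MFCS 2026], which bounds the graph dimension on nowhere dense classes. The extension is optimal: on a hereditary class, all $\FOC_1$ counting terms have bounded graph dimension if and only if the class is monadically dependent, and they all have bounded ladder index if and only if it is monadically stable. The proof rests on a characterisation of monadic dependence, valid in every arity, by nested cuts of bounded rank.
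\end{abstract}

\section{Introduction}

The \emph{Vapnik--Chervonenkis (VC) dimension} of a formula governs how many examples are needed to learn its parameters. Grohe and Tur\'an~\cite{GT} bounded it for first-order logic ($\FO$) on several classes of finite structures. Adler and Adler~\cite{AA} obtained bounds on all nowhere dense graph classes, and Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST} made these bounds computable.

The classes on which every $\FO$ formula has bounded VC dimension, even after the elements are coloured arbitrarily, are called \emph{monadically dependent}~\cite{BS}. Many of them are dense. Examples are linear orders, tree orders, and the classes of bounded clique-width or twin-width~\cite{GT,TWW}. Braunfeld and Laskowski characterised monadic dependence through indiscernible sequences~\cite{BL1,BL3}, and they showed that the colours make no difference for hereditary classes~\cite{BL2}. For graphs, there are combinatorial characterisations by \emph{flip-breakability}~\cite{Break} and \emph{flip-separability}~\cite{Sep}. Recently, monadically dependent graph classes were shown to have almost linear neighbourhood complexity~\cite{NC} and fixed-parameter tractable $\FO$ model checking~\cite{MC}.

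\paragraph*{First-order logic with counting}
The logic $\FOC$ of Kuske and Schweikardt~\cite{KS} has integer-valued \emph{counting terms}, which can be compared by \emph{numerical predicates}. Unrestricted comparisons can encode all graphs in trees, so Grohe and Schweikardt~\cite{GS} defined the fragment $\FOC_1$, in which a comparison has at most one free variable. Its formulas have bounded VC dimension on nowhere dense classes~\cite{BSvc}. Van Bergerem, Lange, and Schweikardt~\cite{BLS} introduced the larger \emph{clique-guarded} fragment $\cgFOC$, where atoms force the free variables of a comparison to form a clique in the Gaifman graph. Their evaluation and learning algorithms have since been extended to effectively nowhere dense classes~\cite{BScount}.

\paragraph*{Multiclass learning and regression}
A counting term $t(\tx,\ty)$ describes a family of functions $\tw\mapsto t(\tv,\tw)$, one for each parameter tuple $\tv$. The \emph{graph dimension}~\cite{Nat} of this family bounds the sample complexity of multiclass learning~\cite{DSBS}, and its \emph{pseudo-dimension} plays the same role for regression~\cite{Hau}. A bound on the former does not yield a bound on the latter: functions that pairwise disagree everywhere have graph dimension at most $1$, but their pseudo-dimension can be arbitrarily large.

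The main theorem of~\cite{BLS} states that $\cgFOC$ counting terms have bounded graph dimension on nowhere dense classes. To our knowledge, this is the most general bound of its kind so far. It is derived from a bound on the \emph{ladder index}, which already fails on linear orders. Moreover, $\cgFOC$ has unbounded VC dimension on a class of shrub-depth $2$~\cite[Section~3]{BLS}. Nor can one simply transfer bounds from formulas to terms, as Remark~\ref{rem:grid} shows.

\paragraph*{Our contributions}
We show that sparsity is needed only for the relations that serve as guards. For all other relations, monadic dependence suffices. Let $\tau$ be a subset of the signature $\sigma$. The \emph{guard graph} of a $\sigma$-structure is the Gaifman graph of its $\tau$-reduct, and a \emph{guarded expansion} adds arbitrary relations whose tuples are cliques of this graph. The logic $\cgFOC_\tau$ may use all relations, but it takes its guards from $\tau$ and from the added relations. It also allows congruences between counting terms without any guard. Section~\ref{sec:logic} has the definitions. Our main result is the following.

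\begin{restatable}{theorem}{mainThm}\label{thm:main}
Let $\CC$ be an (effectively) monadically dependent class of $\sigma$-structures, and let $\tau\subseteq\sigma$ be such that the class of guard graphs is weakly sparse. There is a (computable) function $f\colon\cgFOC_\tau\to\N$ such that, for every $\cgFOC_\tau$ counting term $t(\tx,\ty)$ and every guarded expansion $\B$ of a structure in $\CC$, both the graph dimension and the pseudo-dimension of $t(\tx,\ty)$ in $\B$ are at most $f(t)$.
\end{restatable}

Taking a nowhere dense graph class and $\tau=\sigma$ gives \cite[Theorem~1]{BLS}, now also with modulo counting and for the pseudo-dimension (Remark~\ref{rem:recover}). Taking $\tau=\emptyset$ covers $\FOC_1$ on \emph{every} monadically dependent class. If either hypothesis of Theorem~\ref{thm:main} fails for $(\CC,\tau)$, then so does its conclusion, and no further numerical predicate can be admitted without guards (Proposition~\ref{prop:limits}). For hereditary classes, we obtain an exact characterisation that does not mention expansions.

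\begin{corollary}\label{cor:hered}
For a hereditary class $\CC$ of $\sigma$-structures, the following are equivalent.
\begin{enumerate}
\item $\CC$ is monadically dependent.
\item Every $\FOC_1$ counting term has bounded graph dimension on $\CC$.
\item Every $\FOC_1$ counting term has bounded pseudo-dimension on $\CC$.
\end{enumerate}
Furthermore, $\CC$ is monadically stable if and only if every $\FOC_1$ counting term has bounded ladder index on $\CC$.
\end{corollary}

We prove these results in Section~\ref{sec:dim}. In Section~\ref{sec:learn}, we apply them to learning and extend them to hypotheses with additional real parameters.

The idea of bounding the rank of the matrix of a counting term is due to~\cite{BLS}, where it is applied across a small vertex separator. Dense structures have no such separators. We replace them by \emph{chains} of nested cuts of bounded rank, and we show that such chains characterise monadic dependence in every arity (Theorem~\ref{thm:sep}). For graphs, this is close to flip-breakability~\cite{Break}, and growing regions around an indiscernible sequence is an idea from~\cite{Flat,Break}. In higher arities, we know of a flip characterisation only for monadically stable classes~\cite{PT}. Infinite monadically dependent models have decompositions in which the number of types across a cut is bounded by an infinite cardinal~\cite{She,Blu,BL1}. Exact counting needs finite bounds in finite structures, and we derive these from the theorem of Braunfeld and Laskowski~\cite{BL1}.

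\section{Preliminaries}

We write $[m,n]$ for the set of integers from $m$ to $n$, and $[n]$ for $[1,n]$. Ranks of matrices are taken over $\R$.

\paragraph*{Relational Structures}
Signatures are finite and relational. Structures are finite, except in Appendix~\ref{app:sep}. The universe of $\A$ is $A$. Two distinct elements are adjacent in the \emph{Gaifman graph} of $\A$ if they occur together in a tuple of some relation. A tuple is a \emph{clique} of a graph if any two distinct elements occurring in it are adjacent. A class is \emph{hereditary} if it is closed under induced substructures. A graph class is \emph{weakly sparse} if, for some $s$, none of its members has $K_{s,s}$ as a subgraph.

\paragraph*{First-Order Logic with Counting}
The \emph{counting terms} of $\FOC$ are obtained by addition and multiplication from integers and from terms $\#\tz.\varphi$. Here $\varphi$ is a formula, $\tz$ is a possibly empty tuple of distinct variables, and $\#\tz.\varphi$ counts the assignments to $\tz$ that satisfy $\varphi$. \emph{Formulas} are built by the rules of $\FO$ and by forming $\Pred(t_1,\dots,t_m)$ from a predicate $\Pred\subseteq\Z^m$ and counting terms $t_1,\dots,t_m$. In $\FOC_1$, the terms $t_1,\dots,t_m$ must together have at most one free variable.

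Formulas and counting terms are called \emph{expressions}. We write $\sem{\xi(\tv)}^\A$ for the value of an expression $\xi(\tx)$ at $\tv$, which is $0$ or $1$ for a formula. The structure is always assumed to interpret all relation symbols of $\xi$. Note that $\varphi$ and $\#().\varphi$ have the same values.

\paragraph*{Dimensions and Ladders}
Let $\mathcal H$ be a set of functions $X\to\R$. A finite set $X'\subseteq X$ is \emph{graph shattered} by $\mathcal H$ if there is a function $g\colon X'\to\R$ such that every subset of $X'$ equals $\{x\in X':\eta(x)=g(x)\}$ for some $\eta\in\mathcal H$. It is \emph{pseudo-shattered} if the same holds with $\eta(x)\ge g(x)$ in place of $\eta(x)=g(x)$. The largest sizes of such sets are the \emph{graph dimension} and the \emph{pseudo-dimension} of $\mathcal H$. The dimensions of an expression $\xi(\tx,\ty)$ in $\A$ are those of the family of functions $\tw\mapsto\sem{\xi(\tv,\tw)}^\A$ for $\tv\in A^{|\tx|}$. For a formula, both coincide with the VC dimension.

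A \emph{$\xi$-ladder} of length $L$ consists of tuples $\tv_1,\dots,\tv_L,\tw_1,\dots,\tw_L$ and a function $g$ such that $\sem{\xi(\tv_i,\tw_j)}^\A=g(\tw_j)$ holds exactly when $i\le j$. If $\xi$ is a formula, we require $g$ to be constantly $1$. The \emph{ladder index} is the least $L$ for which no such ladder exists.

\paragraph*{Monadic Dependence and Stability}
A class $\CC$ of $\sigma$-structures is \emph{monadically dependent} if, for every $\FO$ formula $\varphi(\tx,\ty)$ over $\sigma$ and further unary symbols, the VC dimension of $\varphi$ is bounded on the expansions of members of $\CC$ by unary relations. It is \emph{monadically stable} if the same holds for the ladder index. We add the word \emph{effectively} if a bound can be computed from $\varphi$.

A shattered set of size $L$ yields a ladder of length $L$, so (effective) monadic stability implies (effective) monadic dependence. All we need to know about (effectively) nowhere dense graph classes is that they are weakly sparse and (effectively) monadically stable; see \cite{AA,PST} and the $\FO$ case of the bounds in \cite[Section~4]{BLS}.

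A \emph{grid of order $n$} for a formula $\theta(\tx,\ty,z)$ consists of tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$, for $i,j\in[n]$, such that $\theta(\bar a_i,\bar b_j,c_{i'j'})$ holds exactly when $(i,j)=(i',j')$. If we interpret a new unary symbol $U$ by $\{c_{ij}:(i,j)\in Z\}$, then
\[\theta^U(\tx,\ty):=\exists z\,\bigl(U(z)\wedge\theta(\tx,\ty,z)\bigr)\]
holds at $(\bar a_i,\bar b_j)$ exactly when $(i,j)\in Z$. Hence a grid of order $2^d$ gives $\theta^U$ VC dimension at least $d$ in some unary expansion.

\section{Clique-Guarded FOC with Sparse Guards}\label{sec:logic}

Fix signatures $\tau\subseteq\sigma$. The \emph{guard graph} $\Gamma_\A$ of a $\sigma$-structure $\A$ is the Gaifman graph of its $\tau$-reduct. An expansion of $\A$ is \emph{guarded} if every tuple of every new relation is a clique of $\Gamma_\A$. In particular, unary expansions are guarded. The \emph{guard symbols} are the symbols in $\tau$ and the symbols outside $\sigma$. A predicate $\Pred\subseteq\Z^m$ is \emph{periodic} if $\Pred+q\Z^m=\Pred$ for some $q\ge1$, called a \emph{period}.

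\begin{definition}
The logic $\cgFOC_\tau$ is the fragment of $\FOC$ in which numerical predicates are introduced only by the following rules.
\begin{description}
\item[(cg)] $\bigwedge_{i=1}^{n}R_i(\tz_i)\wedge\Pred(t_1,\dots,t_m)$ is a formula if $n\ge 0$, the $R_i$ are guard symbols, and any two distinct free variables of $\Pred(t_1,\dots,t_m)$ occur together in some $\tz_i$.
\item[(per)] $\Pred(t_1,\dots,t_m)$ is a formula if $\Pred$ is periodic. A period is given as part of the formula.
\end{description}
\end{definition}

Rule (cg) for $\tau=\sigma$ is the rule that defines $\cgFOC$ in~\cite{BLS}. For every $\tau$, the logic $\cgFOC_\tau$ contains $\FOC_1$ and can express all modulo-counting quantifiers.

\begin{remark}\label{rem:recover}
Let $\CC$ be an (effectively) nowhere dense graph class, and let $\sigma=\tau=\{E\}$ for a fresh edge symbol $E$. Every structure with Gaifman graph $G\in\CC$ is a reduct of a guarded expansion of $G$, and every $\cgFOC$ term is a $\cgFOC_\tau$ term. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1]{BLS}, including its computability and its uniformity in the signature.
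\end{remark}

\begin{example}
Consider rooted trees with the child relation $E$, the ancestor order $\preceq$, and the ternary least-common-ancestor relation, and let $\tau=\{E\}$. The Gaifman graphs are complete, but the guard graphs are trees. The class is monadically dependent by~\cite{GT}, since its relations are definable from $E$ in monadic second-order logic. Let $u(x):=\#(z).(x\preceq z)$ and
\[\mathrm{heavy}(x):=\exists y\,\bigl(E(y,x)\wedge\Pred_>(2\cdot u(x),u(y))\bigr).\]
Theorem~\ref{thm:main} applies to $t(x,y):=\#(z).(z\preceq x\wedge z\preceq y\wedge\neg\mathrm{heavy}(z))$, which counts the light common ancestors of $x$ and $y$. See~\cite{Tree} for a study of monadic dependence of weakly sparse structures with a tree order.
\end{example}

The next result, proved in Appendix~\ref{app:limits}, shows that the restrictions in Theorem~\ref{thm:main} are needed.

\begin{proposition}\label{prop:limits}\leavevmode
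\begin{enumerate}
\item If $\CC$ is not monadically dependent, or if its guard graphs are not weakly sparse, then some term $\#().\varphi$ with $\varphi\in\FO$ has unbounded graph dimension and pseudo-dimension on the guarded expansions of members of $\CC$.
\item If $\Pred$ is not periodic, then some $\FOC$ formula whose only numerical predicate is $\Pred$ has unbounded VC dimension on coloured star forests.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:grid}
Bounded VC dimension of all $\FO$ formulas on a class does not suffice. For $Z\subseteq[n]^2$, take an $n\times n$ array whose cell $(i,j)$ has $n+1$ elements if $(i,j)\in Z$ and $n$ elements otherwise. Let $R$ and $C$ relate elements in the same row and column, respectively. The term $\#(z).(R(x,z)\wedge C(y,z))$ recovers $Z$, so its graph dimension is unbounded on these structures.

On the other hand, let $\varphi\in\FO$ have quantifier rank $q$ and $d$ free variables. If $n\ge q+d$, the Ehrenfeucht--Fra\"iss\'e game shows that $\varphi$ is equivalent on the structure to one of finitely many quantifier-free formulas. These are Boolean combinations of equivalence relations, so $\varphi$ has bounded VC dimension.
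\end{remark}

\section{Graph Dimension on Monadically Dependent Classes}\label{sec:dim}

This section proves our main result.

\mainThm*

Let $\xi(\tx,\ty)$ be an expression, and let $V,W$ be disjoint subsets of a structure. The \emph{matrix of $\xi(\tx,\ty)$ across $(V,W)$} has rows $\tv\in V^{|\tx|}$, columns $\tw\in W^{|\ty|}$, and entries $\sem{\xi(\tv,\tw)}$. We let $\rk_\xi(V,W)$ be the maximum rank of this matrix over all partitions of the free variables of $\xi$ into $\tx$ and $\ty$. Listing additional variables only repeats rows or columns, and shrinking $V$ or $W$ cannot increase the rank. For a relation symbol $R$, the notation $\rk_R$ refers to an atom with distinct variables.

\begin{definition}
A \emph{chain of height $h\ge1$} in a $\sigma$-structure $\A$ is a sequence $X_0\subseteq\dots\subseteq X_h$ of subsets of $A$. It has \emph{width at most $k$} if $\rk_R(X_{j-1},A\setminus X_j)\le k$ for all $R\in\sigma$ and $j\in[h]$.
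\end{definition}

For instance, the balls of growing radius around a set of vertices of a graph form a chain of width at most $1$, and so do initial segments of a linear order. The width ignores all tuples that meet the layer $X_j\setminus X_{j-1}$, whereas a counting term ranges over the whole universe. Our first tool says that enough layers make up for this.

\begin{lemma}\label{lem:rank}
There are computable functions $h$ and $T$ with the following property. Let $\xi$ be a $\cgFOC_\tau$ expression, let $\A$ be a $\sigma$-structure such that $\Gamma_\A$ has no $K_{s,s}$ subgraph, and let $X_0\subseteq\dots\subseteq X_h$ be a chain in $\A$ of height $h\ge h(\xi)$ and width at most $k$. Then $\rk_\xi(X_0,A\setminus X_h)\le T(\xi,k,s)$ in every guarded expansion of $\A$.
\end{lemma}

\begin{proof}[Proof sketch]
We use induction on $\xi$. To sum over a variable, we double the height and split the sum at the middle set of the chain. In one part the variable joins the rows, in the other it joins the columns, and each part is controlled by one half of the chain. For guarded formulas, we show that boundedly many vertices cover all edges of $\Gamma_\A$ across the chain. Appendix~\ref{app:rank} contains the full proof.
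\end{proof}

Our second tool provides the chains.

\begin{definition}
Let $(\tw_i)_{i\in I}$ be a sequence of $\ell$-tuples in $\A$, with $\tw_i=(w_{i,1},\dots,w_{i,\ell})$. Disjoint sets $J_1,\dots,J_p\subseteq I$ are \emph{$(h,k)$-separated} if there are chains $X^a_0\subseteq\dots\subseteq X^a_h$ of width at most $k$, for $a\in[p]$, such that $X_h^1,\dots,X_h^p$ are pairwise disjoint and each coordinate $d\in[\ell]$ is of one of two kinds:
\begin{itemize}
\item \emph{moving}: $w_{i,d}\in X_0^a$ for all $a\in[p]$ and $i\in J_a$;
\item \emph{fixed}: $w_{i,d}$ is the same element for all $i\in J_1\cup\dots\cup J_p$, and it lies in no $X_h^a$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:sep}
Let $\CC$ be a monadically dependent class of $\sigma$-structures. For all $\ell,h\ge1$, there is a $k$ such that for all $p,m\ge1$, there is an $N$ for which the following holds for every $\A\in\CC$ and all $\tw_1,\dots,\tw_N\in A^\ell$.
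\begin{enumerate}
\item There are $(h,k)$-separated sets $J_1,\dots,J_p\subseteq[N]$ of size $m$.
\item If $\CC$ is monadically stable, there is a set $J\subseteq[N]$ of size $pm$ such that every partition of $J$ into $p$ sets of size $m$ is $(h,k)$-separated.
\end{enumerate}
The numbers $k$ and $N$ are computable if $\CC$ is effectively monadically dependent or, for item~2, effectively monadically stable.
\end{theorem}

\begin{proof}[Proof sketch]
We pass to an indiscernible subsequence. To an interval of it, we assign the set of elements over which the interval is no longer indiscernible. Disjoint intervals receive disjoint sets. Enlarging both the interval and the quantifier rank gives the next set of a chain, and a step of large rank would contradict the theorem of Braunfeld and Laskowski. Appendix~\ref{app:sep} contains the full proof.
\end{proof}

It is essential below that $k$ does not depend on $m$.

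\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $s$ such that no guard graph contains $K_{s,s}$. We may assume $\ell:=|\ty|\ge1$. Let $h:=h(t)$, let $k$ be given by Theorem~\ref{thm:sep}, and set
\[T:=T(t,k,s),\qquad m:=T+2,\qquad p:=|\tx|+1.\]
We let $f(t)$ be the resulting number $N$. It is computable in the effective case.

Let $\B$ be a guarded expansion of $\A\in\CC$, let $\tw_1,\dots,\tw_N\in A^\ell$ be distinct, and let $g$ assign a real number to each of them. Write $u_i(\tv):=\sem{t(\tv,\tw_i)}^\B-g(\tw_i)$. We show that $g$ witnesses neither kind of shattering.

Choose $(h,k)$-separated sets $J_1,\dots,J_p$ of size $m$ in $\A$. For $a\in[p]$, let $O_a:=(A\setminus X_h^a)^{|\tx|}$. Since the sets $X^a_h$ are disjoint and $p>|\tx|$, every tuple $\tv\in A^{|\tx|}$ belongs to some $O_a$. Moreover,
\begin{equation}\label{eq:block}
\operatorname{rank}\bigl(\sem{t(\tv,\tw_i)}^\B\bigr)_{i\in J_a,\ \tv\in O_a}\le T.
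\end{equation}
Indeed, consider the matrix of $t$ across $(X_0^a,A\setminus X^a_h)$ whose row variables are the moving coordinates of $\ty$, and whose column variables are $\tx$ and the fixed coordinates of $\ty$. The matrix in~\eqref{eq:block} arises from it by selecting rows and columns, possibly with repetitions, so Lemma~\ref{lem:rank} applies.

Hence the vectors $(u_i(\tv))_{i\in J_a}$ with $\tv\in O_a$ span a space of dimension at most $T+1<m$. As in Dudley's argument for vector spaces of functions~\cite{Dud}, choose a non-zero vector $(\mu_i)_{i\in J_a}$ with
\begin{equation}\label{eq:orth}
\sum_{i\in J_a}\mu_i\,u_i(\tv)=0\qquad\text{for all }\tv\in O_a.
\end{equation}
After a change of sign, $\mu_{i_a}<0$ for some $i_a\in J_a$. We do this for every $a\in[p]$.

Suppose that some $\tv$ satisfies $\{i:u_i(\tv)=0\}=[N]\setminus\{i_1,\dots,i_p\}$, and take $a$ with $\tv\in O_a$. Then the sum in~\eqref{eq:orth} has exactly one non-zero summand, which is impossible. So $g$ does not witness graph shattering.

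Suppose that some $\tv$ satisfies $\{i:u_i(\tv)\ge0\}=\{i\in J_1\cup\dots\cup J_p:\mu_i\ge0\}$, and again take $a$ with $\tv\in O_a$. Then all summands in~\eqref{eq:orth} are non-negative and the one for $i_a$ is positive, which is impossible. So $g$ does not witness pseudo-shattering.
\end{proof}

For $\tau=\emptyset$, this proof uses nothing about $\CC$ except item~1 of Theorem~\ref{thm:sep}, and it bounds the VC dimension of every $\FO$ formula in unary expansions. That item therefore \emph{characterises} monadic dependence.

Item~2 lets us carry the triangular-matrix argument of~\cite{BLS} over to dense stable classes.

\begin{theorem}\label{thm:ladder}
If the class $\CC$ in Theorem~\ref{thm:main} is (effectively) monadically stable, then the (computable) function $f$ can be chosen so that $f(t)$ also bounds the ladder index of $t$ in $\B$.
\end{theorem}

\begin{proof}
Choose $h,k,T,m$ as before, but for $\ell:=|\tx|+|\ty|$. Take $N$ from item~2 of Theorem~\ref{thm:sep} with $p=2$. Suppose that $\tv_1,\dots,\tv_N,\tw_1,\dots,\tw_N$ and $g$ form a $t$-ladder in $\B$. Apply item~2 to the tuples $\tv_i\tw_i$, and enumerate the resulting set $J$ as $j_1<i_1<\dots<j_m<i_m$. Then $J_1:=\{i_1,\dots,i_m\}$ and $J_2:=\{j_1,\dots,j_m\}$ are $(h,k)$-separated.

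The moving entries of $\tv_{i_a}$ lie in $X^1_0$. Its fixed entries and all entries of $\tw_{j_b}$ lie outside $X^1_h$. As in~\eqref{eq:block}, the $m\times m$ matrix $(\sem{t(\tv_{i_a},\tw_{j_b})}^\B)_{a,b}$ has rank at most $T$. Subtracting $g(\tw_{j_b})$ from column $b$, for every $b$, gives a matrix of rank at most $T+1$. Its entry $(a,b)$ vanishes exactly when $a<b$. So it is triangular with non-zero diagonal and has rank $m=T+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hered}]
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:ladder} for $\tau=\emptyset$. Conversely, bounds for the terms $\#().\varphi$ imply that every $\FO[\sigma]$ formula has bounded VC dimension or bounded ladder index on $\CC$. By \cite[Theorem~1.1]{BL2}, a hereditary class of relational structures with this property is monadically dependent or monadically stable, respectively.
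\end{proof}

\section{Learning Concepts Defined by Counting Terms}\label{sec:learn}

In \emph{agnostic PAC learning} of a term $t(\tx,\ty)$ in $\B$, examples $(\tw,\lambda)$ are drawn independently from an unknown distribution. With probability at least $1-\delta$, the learner has to return a tuple $\tv$ whose error $\Pr(\sem{t(\tv,\tw)}^\B\ne\lambda)$ is within $\varepsilon$ of the minimum. For graph dimension $d$, it suffices to minimise the error on a sample of size $O((d+\log(1/\delta))/\varepsilon^2)$~\cite[Theorem~5]{DSBS}. In the setting of Theorem~\ref{thm:main}, the number of examples is thus independent of $\B$.

Conversely, unbounded VC dimension forces unbounded sample size~\cite{BEHW}. Together with~\cite[Theorem~1.1]{BL2}, this yields the following.

\begin{corollary}
A hereditary class is monadically dependent if and only if every $\FOC_1$ counting term is agnostically PAC learnable on it from a number of examples that does not depend on the structure.
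\end{corollary}

Our proof also covers hypotheses that feed counting terms into a numerical model with trainable real weights. The function $\Phi$ below may be any semialgebraic function. By Wilkie's theorem~\cite{Wil}, it may also be a neural network of fixed architecture with ReLU or logistic activations.

\begin{theorem}
Let $\CC$ and $\tau$ be as in Theorem~\ref{thm:main}, let $t_1(\tx,\ty),\dots,t_n(\tx,\ty)$ be $\cgFOC_\tau$ counting terms, and let $\Phi\colon\R^n\times\R^d\to\R$ be definable in an o-minimal expansion of the real field. Then the family of functions
\[\tw\mapsto\Phi\bigl(\sem{t_1(\tv,\tw)}^\B,\dots,\sem{t_n(\tv,\tw)}^\B,\bar\alpha\bigr)\qquad(\tv\in A^{|\tx|},\ \bar\alpha\in\R^d)\]
has bounded graph dimension and pseudo-dimension, uniformly over all guarded expansions $\B$ of structures $\A\in\CC$.
\end{theorem}

\begin{proof}
We treat the pseudo-dimension; for the graph dimension, replace $\ge$ by $=$. Follow the proof of Theorem~\ref{thm:main}, with $h$ and $T$ large enough for all $t_j$. For vectors $\beta_j,\gamma_j\in\R^T$, the condition
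\[\Phi(\langle\beta_1,\gamma_1\rangle,\dots,\langle\beta_n,\gamma_n\rangle,\bar\alpha)\ge\lambda\]
defines a family of sets of points $(\bar\gamma,\lambda)$ with parameters $(\bar\beta,\bar\alpha)$. Definable families in o-minimal structures have finite VC dimension~\cite{Las}. Choose $m$ larger than this dimension, which depends only on $\Phi$ and $T$, and keep $p=|\tx|+1$.

For each $a$, inequality~\eqref{eq:block} gives factorisations $\sem{t_j(\tv,\tw_i)}^\B=\langle\beta_j(\tv),\gamma_j(i)\rangle$ for $\tv\in O_a$ and $i\in J_a$. By the choice of $m$, there is a set $Y_a\subseteq J_a$ that differs from $\{i\in J_a:\eta(\tw_i)\ge g(\tw_i)\}$ for every hypothesis $\eta$ with $\tv\in O_a$. Every $\tv$ lies in some $O_a$, so no hypothesis cuts out $Y_1\cup\dots\cup Y_p$.
\end{proof}

\section{Final Remarks}

On hereditary classes, counting terms have bounded dimension exactly where first-order formulas do. Our bounds are computed by a proof search, and it would be useful to have explicit ones. Unlike the ladder bound of~\cite{BLS}, which needs only a clique excluded as a minor at a single depth, they use a hypothesis on all formulas.

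The learning results above concern the number of examples, not the running time. In view of~\cite{MC,BScount}, it is natural to ask whether $\cgFOC_\tau$ can be evaluated in fixed-parameter time under the hypotheses of Theorem~\ref{thm:main}.

\appendix
\section*{Appendices}

\section{Details Omitted in Section~\ref{sec:logic}}\label{app:limits}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
For item~1, if $\CC$ is not monadically dependent, it suffices to recall that unary expansions are guarded. If the guard graphs contain $K_{s,s}$ for every $s$, then a new guarded binary relation $R$ can be any bipartite graph, so $R(x,y)$ has unbounded VC dimension.

For item~2, let $\Pred\subseteq\Z^m$. The subgroup $\{\bar a:\Pred+\bar a=\Pred\}$ has infinite index, because a subgroup of index $q$ contains $q\Z^m$. Choose $\bar a_1,\bar a_2,\dots$ from distinct cosets. For $i\ne j$, there is then a vector $\bar b_{ij}$ such that exactly one of $\bar a_i+\bar b_{ij}$ and $\bar a_j+\bar b_{ij}$ lies in $\Pred$.

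For $e\in[2m]$, take colours $U_e^+,U_e^-$ and set
\[u_e(x):=\#(y).(E(x,y)\wedge U_e^+(y))-\#(y).(E(x,y)\wedge U_e^-(y)).\]
Let $\bar u:=(u_1,\dots,u_m)$ and $\bar u':=(u_{m+1},\dots,u_{2m})$. At the centre of a suitably coloured star, these terms take any prescribed integer values. Given $n$, form a forest with centres $c_{ij}$, for $i,j\in[n]$, at which $\bar u=\bar a_i$ and $\bar u'=\bar a_j$. For all distinct $i,j\in[n]$, add a centre at which $\bar u=\bar b_{ij}$. Let $\theta(x,y,z)$ be the conjunction of
\begin{align*}
&\forall z'\,\bigl(\Pred(\bar u(x)+\bar u(z'))\leftrightarrow\Pred(\bar u(z)+\bar u(z'))\bigr)\quad\text{and}\\
&\forall z'\,\bigl(\Pred(\bar u'(y)+\bar u(z'))\leftrightarrow\Pred(\bar u'(z)+\bar u(z'))\bigr).
\end{align*}
Then $\theta(c_{ii},c_{jj},c_{i'j'})$ holds exactly when $(i,j)=(i',j')$. This is a grid of order $n$, so $\theta^U$ has unbounded VC dimension.
\end{proof}

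\section{Proofs Omitted in Section~\ref{sec:dim}}

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

We use two facts about matrices.
\begin{description}
\item[(M1)] The rank of a sum is at most the sum of the ranks. The rank of an entrywise product is at most the product of the ranks.
\item[(M2)] An integer matrix of rank at most $T$ has at most $q^T$ distinct rows modulo $q$, and likewise for columns. In particular, a $0/1$ matrix of rank at most $T$ has at most $2^T$ distinct rows and at most $2^T$ distinct columns.
\end{description}
For (M1), write the matrices as sums of matrices of rank one. For (M2), note that the rows generate a free abelian group of rank at most $T$.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Fix $k$ and $s$. Call $(h,T)$ \emph{good} for $\xi$ if $\rk_\xi(X_0,A\setminus X_h)\le T$ for all structures and expansions as in the lemma and all chains of height $h$ and width at most $k$. Consecutive sets of a chain form a chain, so a good pair stays good when $h$ or $T$ is increased.

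We construct good pairs by induction on $\xi$, regarding $\#\tz.\varphi$ as a subexpression of $\#(z,\tz).\varphi$. In each step, $(h,T)$ denotes a pair that is good for all immediate subexpressions. The construction is effective, and the height never depends on $k$ or $s$.

\emph{Integers and atoms over $\sigma$.} The matrix of an integer or an equality across disjoint sets has rank at most $1$. The matrix of an atom with $R\in\sigma$ is a submatrix of one of the matrices that define $\rk_R$. So $(1,k+1)$ is good.

\emph{Arithmetic and connectives.} Sums and products are handled by (M1). So are $\neg\varphi$ and $\varphi\vee\psi$, whose values are $1-\varphi$ and $\varphi+\psi-\varphi\psi$.

\emph{Rule (per).} If $\Pred$ has period $q$, then a row of the matrix of $\Pred(t_1,\dots,t_m)$ is determined by the corresponding rows for $t_1,\dots,t_m$ modulo $q$. By (M2), the pair $(h,q^{mT})$ is good.

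\emph{Counting.} The term $\#().\varphi$ has the same values as $\varphi$. Now let $\xi=\#(z,\tz).\varphi$, partition its free variables into $\tx,\ty$, and let $u(\tx,z,\ty):=\#\tz.\varphi$. Given a chain of height $2h$, put
\[V:=X_0,\qquad Y:=X_h,\qquad W:=A\setminus X_{2h}.\]
The matrix of $\xi$ across $(V,W)$ is $M_1+M_2$, where
\[M_1(\tv,\tw):=\sum_{c\in Y}\sem{u(\tv,c,\tw)},\qquad M_2(\tv,\tw):=\sum_{c\in A\setminus Y}\sem{u(\tv,c,\tw)}.\]
Since $V\subseteq Y$, every row of $M_1$ is a sum of rows of the matrix of $u$ across $(Y,W)$ with row variables $\tx,z$. That matrix has rank at most $T$, by the chain $X_h\subseteq\dots\subseteq X_{2h}$. Since $W\subseteq A\setminus Y$, every column of $M_2$ is a sum of columns of the matrix of $u$ across $(V,A\setminus Y)$ with column variables $z,\ty$. That matrix has rank at most $T$, by the chain $X_0\subseteq\dots\subseteq X_h$. So $(2h,2T)$ is good.

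\emph{Existential quantification.} For $\xi=\exists z\,\varphi$, define $M_1$ and $M_2$ in the same way, with $\varphi$ in place of $u$ and disjunctions in place of sums. The matrix of $\varphi$ across $(Y,W)$ has at most $2^T$ distinct columns, and its column at $\tw$ determines the column of $M_1$ at $\tw$. So $M_1$ has rank at most $2^T$. The same argument with rows applies to $M_2$. The matrix of $\xi$ is the entrywise disjunction of $M_1$ and $M_2$, so $(2h,2^{T+1}+4^T)$ is good.

\emph{New atoms and rule (cg).} The cases above cover $\FO[\sigma]$. Hence we have a good pair $(h_0,T_0)$ for a formula defining adjacency in $\Gamma_\A$. Take a chain of height $h_0$, and let $V:=X_0$ and $W:=A\setminus X_{h_0}$. We use a standard observation that also relates flips to vertex deletions in sparse graphs (cf.~\cite{Sparse}).

By (M2), the elements of $V$ fall into at most $2^{T_0}$ classes according to their neighbourhoods in $W$. As $\Gamma_\A$ has no $K_{s,s}$, either such a class or its neighbourhood in $W$ has fewer than $s$ elements. Choosing one such small set for each class and taking the union, we get a set $S$ of size at most $s2^{T_0}$ that meets every edge between $V$ and $W$.

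Let $M$ be any matrix with rows $V^a$ and columns $W^b$ whose entry at $(\tv,\tw)$ vanishes unless $\tv\tw$ is a clique of $\Gamma_\A$. If $\tv\tw$ is a clique and some entry of $\tv$ is outside $S$, then all entries of $\tw$ are in $S$. So the non-zero entries of $M$ are covered by at most $|S|^a$ rows and $|S|^b$ columns, where $0^0=1$. Therefore
\begin{equation}\label{eq:clique}
\operatorname{rank}M\le2\,(s2^{T_0})^{a+b}.
\end{equation}
This settles atoms whose symbol is outside $\sigma$.

Finally, let $\xi$ be $\bigwedge_iR_i(\tz_i)\wedge\Pred(t_1,\dots,t_m)$ as in rule (cg). Let $\chi$ be the function that is $1$ if $\Pred(t_1,\dots,t_m)$ holds and its free variables are interpreted by a clique of $\Gamma_\A$, and $0$ otherwise. The atoms enforce the clique condition, so the value of $\xi$ is the product of $\chi$ and the values of the atoms. Inequality~\eqref{eq:clique} applies to $\chi$, and (M1) completes the proof.
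\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}\label{app:sep}

All formulas in this subsection are $\FO[\sigma]$ formulas. Let $\rho\ge2$ be an upper bound on the arities in $\sigma$.

Consider a sequence $(\tw_i)_{i\in I}$ of $\ell$-tuples in a possibly infinite structure, where $I$ is linearly ordered. We say that the sequence, or simply $I$, is \emph{$q$-indiscernible over a tuple $\tc$} if, for every $e\le q$, the tuples $\tc\,\tw_{i_1}\dots\tw_{i_e}$ with $i_1<\dots<i_e$ all satisfy the same formulas of quantifier rank at most $q$. It is \emph{indiscernible over a set $C$} if this holds for all $q$ and all tuples $\tc$ from $C$. We omit $\tc$ and $C$ if they are empty. Two sequences are \emph{mutually indiscernible} if each is indiscernible over the set of entries of the other. For $J\subseteq I$, let
\[B_q(J):=\{c: J\text{ is not $q$-indiscernible over the element }c\}.\]
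Three observations will be used throughout.
\begin{itemize}
\item The set $B_q(J)$ grows with $q$ and with $J$.
\item A failure of $q$-indiscernibility is witnessed by at most $2q$ indices.
\item For given finite lengths, $q$-indiscernibility over $\tc$ is expressed by a computable formula in $\tc$ and the $\tw_i$. This holds because $\sigma$ is finite and relational.
\end{itemize}

\begin{theorem}[Braunfeld and Laskowski]\label{thm:BL}
Let $\mathcal M$ be a possibly infinite structure in which no formula has grids of every finite order. Then the following hold in $\mathcal M$.
\begin{description}
\item[(a)] If an infinite indiscernible sequence has no first and no last index, and if it is indiscernible over each single element of a set $C$, then it is indiscernible over $C$.
\item[(b)] Given two infinite mutually indiscernible sequences and an element $c$, at least one of the sequences is indiscernible over $c$.
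\end{description}
\end{theorem}

This is the implication from (3) to (6) in the corrected version of \cite[Theorem~1.1]{BL1}; see also \cite[Section~2.1]{BL3}. The hypothesis excludes \emph{tuple-coding configurations}, which are infinite grids; parameters of the formula can be absorbed into the tuples $\bar a_i$. Property (a) is \emph{endless indiscernible triviality}, and (b) is \emph{dp-minimality} as defined in \cite[Chapter~4]{Sim}. For finite $\mathcal M$, both hold trivially, since infinite indiscernible sequences are constant.

Now fix a monadically dependent class $\CC$. For each formula $\theta(\tx,\ty,z)$, let $d_\theta$ bound the VC dimension of $\theta^U$ on unary expansions of members of $\CC$. Let $\Theta$ be the theory stating, for each $\theta$, that $\theta$ has no grid of order $2^{d_\theta+1}$. Every member of $\CC$ is a model of $\Theta$, and Theorem~\ref{thm:BL} applies to every model of $\Theta$. If $\CC$ is effectively monadically dependent, we take $d_\theta$ computable, so that $\Theta$ is recursively enumerable.

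We first derive three statements about finite sequences. A non-empty set $J\subseteq I$ has \emph{margin $n$} in $I$ if $I$ contains $n$ indices below all of $J$ and $n$ indices above all of $J$.

\begin{lemma}\label{lem:fin}
For all $\ell,q,r\ge1$, there is a number $n=n(\ell,q,r)>q$ such that the following hold for every $\A\in\CC$ and every finite sequence $(\tw_i)_{i\in I}$ in $A^\ell$.
\begin{enumerate}
\item If $J$ has margin $n$ in $I$ and $\tc\in(A\setminus B_n(I))^r$, then $J$ is $q$-indiscernible over $\tc$.
\item Let $|I|\ge n$ and $\tv_1,\dots,\tv_n\in A^r$. If $I$ is $n$-indiscernible over the concatenation $\tv_1\dots\tv_n$, then there are $i<j$ such that $\tv_i$ and $\tv_j$ satisfy the same atomic formulas with parameters from $B_q(I)$.
\item If $I$ is $n$-indiscernible and $J_1,J_2$ are disjoint intervals of $I$ of size at least $n$, then $B_q(J_1)\cap B_q(J_2)=\emptyset$.
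\end{enumerate}
If $\CC$ is effectively monadically dependent, then $n$ is computable.
\end{lemma}

\begin{proof}
Each item remains true when $n$ is increased, so we treat the items separately. For each of them, and for all $n$ above a computable threshold, we define a sentence $\alpha_n$ that holds in $\A$ whenever the item fails in $\A$ for $n$. We then show that $\Theta\cup\{\alpha_n\}$ cannot be satisfiable for all these $n$. This proves the item. If $\Theta$ is recursively enumerable, we find a suitable $n$ by enumerating the consequences of $\Theta$ until some $\neg\alpha_n$ appears.

\emph{Item 1.} For $n\ge2q$, let $\alpha_n$ state that there are an $r$-tuple $\tc$ and $\ell$-tuples $\tw_{-n},\dots,\tw_n$ such that $[-n,n]$ is $n$-indiscernible over each entry of $\tc$, but $[0,2q]$ is not $q$-indiscernible over $\tc$.

If the item fails, this is witnessed by a non-empty set $F\subseteq J$ of size at most $2q$. List $n$ indices below $J$, then $F$, and then $n$ indices above $J$, and renumber them consecutively from $-n$. This shows that $\A\models\alpha_n$.

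If all theories $\Theta\cup\{\alpha_n\}$ were satisfiable, compactness would give a model of $\Theta$ with a tuple $\tc$ and a sequence $(\tw_i)_{i\in\Z}$ that is indiscernible over each entry of $\tc$, but not over $\tc$. This contradicts (a).

\emph{Item 2.} Let $e:=2q\rho$. There is a formula $\delta$ such that $\delta(\tv,\tv',\tw_1,\dots,\tw_e)$ says that the $r$-tuples $\tv$ and $\tv'$ are distinguished by an atomic formula with parameters from $B_q([e])$. Let $n$ be at least $e$ and at least the quantifier rank of $\delta$. The sentence $\alpha_n$ states that there are $\tv_1,\dots,\tv_n$ and $\tw_1,\dots,\tw_n$ such that $(\tw_i)_{i\in[n]}$ is $n$-indiscernible over $\tv_1\dots\tv_n$ and
\begin{equation}\label{eq:delta}
\delta(\tv_i,\tv_j,\tw_1,\dots,\tw_e)\quad\text{holds for all }i<j.
\end{equation}

Suppose the item fails. Each pair $\tv_i,\tv_j$ is then distinguished using at most $\rho$ parameters from $B_q(I)$. These lie in $B_q(F)$ for some $F\subseteq I$ of size $e$, so $\delta$ holds for $\tv_i,\tv_j$ and the tuples indexed by $F$. By $n$-indiscernibility over $\tv_i\tv_j$, we may replace $F$ by the first $e$ indices of $I$. Hence $\A\models\alpha_n$.

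Suppose that all theories $\Theta\cup\{\alpha_n\}$ are satisfiable. Compactness gives a model of $\Theta$ with infinite sequences $(\tv_j)_{j\ge1}$ and $(\tw_i)_{i\ge1}$ such that \eqref{eq:delta} holds and $(\tw_i)$ is indiscernible over the entries of $(\tv_j)$. Both properties say that certain formulas, with parameters among the $\tw_i$, hold for all increasing tuples from $(\tv_j)$. By the standard extraction of indiscernibles through Ramsey's theorem and compactness \cite[Lemma~5.1.3]{TZ}, an elementary extension therefore contains a sequence $(\tv_j)_{j\in\Z}$ that has both properties and is indiscernible over the entries of $(\tw_i)$. The two sequences are now mutually indiscernible.

Let $C$ be the set $B_q([e])$ in this extension. For each $c\in C$, the sequence $(\tw_i)$ is not indiscernible over $c$, so $(\tv_j)$ is indiscernible over $c$ by (b). By (a), the sequence $(\tv_j)$ is indiscernible over $C$. This contradicts~\eqref{eq:delta}.

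\emph{Item 3.} Let $\delta'(\tw_1,\dots,\tw_{4q})$ say that $B_q([2q])$ meets $B_q([2q+1,4q])$. Let $n$ be at least $4q$ and at least the quantifier rank of $\delta'$. The sentence $\alpha_n$ states that there is an $n$-indiscernible sequence of length $n$ all of whose increasing $4q$-tuples satisfy $\delta'$.

If the item fails, then some element lies in $B_q(F_1)\cap B_q(F_2)$ for sets $F_1\subseteq J_1$ and $F_2\subseteq J_2$ of size $2q$. So one increasing $4q$-tuple satisfies $\delta'$, and by indiscernibility all of them do. Hence $\A\models\alpha_n$.

If all theories $\Theta\cup\{\alpha_n\}$ were satisfiable, some model of $\Theta$ would contain an indiscernible sequence $(\tw_i)_{i\in\Z}$ with $\delta'(\tw_{-2q},\dots,\tw_{2q-1})$. Its negative half and its non-negative half are mutually indiscernible, and $\delta'$ provides an element over which neither half is indiscernible. This contradicts (b).
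\end{proof}

Items 1 and 2 together give one step of a chain.

\begin{lemma}\label{lem:step}
For $\ell,q\ge1$, let $n:=n(\ell,q,\rho)$ and $q^+:=n(\ell,n,n\rho)$. Let $\A\in\CC$, let $(\tw_i)_{i\in I}$ be a finite sequence in $A^\ell$, and let $J$ have size at least $q^+$ and margin $q^+$ in $I$. Then
\[\rk_R\bigl(B_q(J),\,A\setminus B_{q^+}(I)\bigr)\le q^+\qquad\text{for every }R\in\sigma.\]
\end{lemma}

\begin{proof}
We have $q^+>n>q$, so the two sets are disjoint. Suppose that a matrix of $R$ across them has $n$ distinct columns. As $n\ge2$, the tuples indexing these columns are non-empty. Pad them to $\rho$-tuples $\tv_1,\dots,\tv_n$ by repeating entries.

No entry of $\tv_1\dots\tv_n$ lies in $B_{q^+}(I)$. By item~1 of Lemma~\ref{lem:fin} for $(\ell,n,n\rho)$, the set $J$ is $n$-indiscernible over $\tv_1\dots\tv_n$. By item~2 for $(\ell,q,\rho)$, applied to the subsequence indexed by $J$, two of the columns are equal. This is a contradiction, so the rank is less than $n$.
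\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Given $\ell$ and $h$, let $q_0:=1$ and $q_j:=q_{j-1}^+$ for $j\in[h]$. Set $k:=q_h$ and $n:=n(\ell,k,1)$, so that $n>k\ge2$. Given $p$ and $m$, let $m':=\max(m,n)$ and $b:=m'+2hk$.

\medskip\noindent\emph{Claim.} Let $(\tw_i)_{i\in I}$ be an $n$-indiscernible sequence of length $pb$ in $\A\in\CC$. Cut $I$ into $p$ intervals of length $b$, and let $K_a$ consist of the $m'$ middle indices of the $a$-th interval. Then $K_1,\dots,K_p$ are $(h,k)$-separated.

\medskip
To prove the claim, let $I_j^a$ be $K_a$ extended by $jk$ indices on either side, and put
\[X_j^a:=B_{q_j}(I_j^a)\qquad\text{for }a\in[p],\ j\in[0,h].\]
For each $a$, these sets form a chain. The set $I_{j-1}^a$ has size at least $q_j$ and margin $q_j$ in $I_j^a$, so the chain has width at most $k$ by Lemma~\ref{lem:step}. The sets $X_h^1,\dots,X_h^p$ are pairwise disjoint by item~3 of Lemma~\ref{lem:fin}.

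Let $d\in[\ell]$. By indiscernibility, the elements $w_{i,d}$ are either pairwise distinct or all equal. In the first case, let $i\in K_a$ and $c:=w_{i,d}$. Equality of the $d$-th entry with $c$ distinguishes $\tw_i$ from the other tuples indexed by $K_a$. So $c\in B_1(K_a)=X_0^a$, and $d$ is moving. In the second case, let $c$ be the common element. A formula about $c\,\tw_{i_1}\dots\tw_{i_e}$ with $e\ge1$ is then a formula of the same quantifier rank about $\tw_{i_1}\dots\tw_{i_e}$. So $I$ is $k$-indiscernible over $c$, the element $c$ lies in no $X_h^a$, and $d$ is fixed. This proves the claim.

\medskip
By Ramsey's theorem, for every $L'$ we can compute an $N$ such that every sequence of $N$ tuples of length $\ell$ has an $n$-indiscernible subsequence of length $L'$. For item~1, take $L':=pb$, apply the claim, and choose $J_a\subseteq K_a$ of size $m$.

For item~2, let $L$ bound the ladder index on $\CC$ of all formulas with quantifier rank at most $n$ and at most $n\ell$ free variables, under every partition of the variables. Take $L':=\max(pb,2L+n)$, and consider an $n$-indiscernible subsequence of that length. We recall the classical argument that it stays $n$-indiscernible under every reordering.

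Let $u<e\le n$. Suppose that a formula $\delta$ of quantifier rank at most $n$ holds for the increasing $e$-tuples of the subsequence, but fails once the arguments $u$ and $u+1$ are swapped. By indiscernibility, it does not matter which increasing tuple we test. Fix the first $u-1$ and the last $e-u-1$ arguments to the first and last members of the subsequence, and let $\tw'_1,\dots,\tw'_{2L}$ be consecutive members between them. Then $\delta(\dots,\tw'_{2i-1},\tw'_{2j},\dots)$ holds exactly when $i\le j$. This is a ladder of length $L$, a contradiction.

So the set of formulas of rank at most $n$ satisfied by increasing $e$-tuples is invariant under adjacent transpositions of the arguments, and hence under all permutations. Thus every reordering is $n$-indiscernible.

Keep $pb$ indices of the subsequence, and let $J$ consist of any $pm$ of them. Given a partition of $J$ into sets $J_1,\dots,J_p$ of size $m$, reorder the $pb$ indices so that $J_a\subseteq K_a$ for all $a$. By the claim, $J_1,\dots,J_p$ are $(h,k)$-separated.

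In the effective cases, the function $n(\cdot,\cdot,\cdot)$ and, for item~2, the number $L$ are computable. Hence so are $k$ and $N$.
\end{proof}

\end{document}
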